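\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\kk{{\Bbbk}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Depth and cohomology of linear projections]{Depth and cohomology of linear projections of varieties with linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\P^r$ be a variety defined by quadrics with linear syzygies, $X_q$ its projection from a point $q\notin X$, and $s$ the dimension of the secant locus of $q$. E.~Park proved that $\depth(X_q)=\min\{\depth(X),s+2\}$ under a Kodaira-type vanishing hypothesis. We prove this formula with no such hypothesis, for arbitrary singularities and in every characteristic. We also compute all the cohomology of $X_q$ in terms of that of $X$ and one ideal, which we determine whenever the secant locus is reduced. We then show that the results on normality, equations and regularity of $X_q$ do not extend to centers of positive dimension. In particular, there are smooth arithmetically Cohen--Macaulay surfaces of regularity $5$ with property $N_3$ whose projections from a line have arbitrarily large regularity.
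\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\P^r$ be a nondegenerate integral variety of dimension $n\le r-2$ over an algebraically closed field $\kk$, and let $X_q\subset\P^{r-1}$ be its image under the projection $\pi_q$ from a point $q\notin X$. Park \cite[Corollary 3.2 and Theorem 3.3]{P} described $X_q$ when $X$ has property $N_p$ with $p\ge2$. The secant locus $\Sigma_q(X)$ is then a quadric of some dimension $s$ in a linear subspace, where $s=-1$ means that it is empty. The variety $X_q$ has property $N_{3,p-1}$ and regularity $\max\{3,\Reg(X)\}$, and
\begin{equation}\label{depth}
\depth(X_q)=\min\{\depth(X),\,s+2\}
\end{equation}
provided that
\begin{equation}\label{kodaira}
H^i(X,\O_X(j))=0\qquad(1\le i\le n-1,\ j\le -i).
\end{equation}
Ahn and Kwak \cite{AK} studied these projections under property $N_{2,p}$, and Brodmann and Park \cite{BP} under Vermeire's weaker condition $K_2$ \cite{V}. To our knowledge, \eqref{depth} has been proved only under a vanishing hypothesis such as \eqref{kodaira}, which forces $X$ to be locally Cohen--Macaulay.

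Now replace $q$ by a linear space $L\cong\P^{t-1}$ disjoint from $X$, let $Y=\pi_L(X)$, and assume that $p\ge t+1$. If $\pi_L$ is an embedding, then $Y$ is $j$-normal for $j\ge t+1$, its ideal is generated in degrees at most $t+2$, and
\begin{equation}\label{bound}
\Reg(Y)\le\max\{\Reg(X),\,t+2\};
\end{equation}
see \cite{KP,AK}. Brodmann, Lee, Park and Schenzel \cite[\S2]{BLPS} extended the last two assertions to the case where the locus $\Sing(\pi_L)\subset Y$ over which $\pi_L$ is not an isomorphism is finite. For $t=1$, Park's theorem needs no condition on this locus. This leads to the following problem.

\begin{enumerate}
\item[$(\star)$] Does the description of $X_q$ hold without \eqref{kodaira}? Does it extend to all centers $L$ with $t\le p-1$?
\end{enumerate}

\textbf{Theorem \ref{main}} answers the first question. Formula \eqref{depth} holds for every variety satisfying $K_2$. If $\Sigma_q(X)$ is integral, or if it is nonempty and reduced and $X$ is $S_2$, then moreover
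\[
h^{s+1}(X_q,\O_{X_q}(j))=h^{s+1}(X,\O_X(j))+\binom{-j}{s}\qquad(j\le -s).
\]
In these cases all other graded pieces of local cohomology are unchanged, and the analogue of \eqref{depth} holds at every point of $\Sing(\pi_q)$. Two examples show that the conditions on $\Sigma_q(X)$ are needed for this finer statement. The theorem also improves $N_{3,p-1}$ to $N_{3,p}$, which appears in the introduction of \cite{P} but is not proved there.

In \S4 we answer the second question in the negative. By \textbf{Theorem \ref{universal}}, every linearly presented module is the quotient of the coordinate rings of some $X$ and $Y$. Here $X$ is normal, arithmetically Cohen--Macaulay and $3$-regular, and $p$ is as large as we like. It follows that \eqref{bound} fails for every $t\ge2$ and every positive value of $\dim\Sing(\pi_L)$, so the two known cases are the only ones in which it always holds. \textbf{Theorem \ref{smooth}} gives smooth counterexamples, including surfaces projected from a line.

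\begin{remark}
Two points remain open. When $\Sigma_q(X)$ is a double hyperplane, we do not classify the ideals $\mathfrak a$ that occur in Theorem \ref{main}. We also do not know whether \eqref{bound} holds for $t=2$ when $X$ is smooth and $p\ge4$.
\end{remark}

\section{Preliminaries}

Varieties are integral and nondegenerate, and modules are graded and finitely generated. We write $R$ for the coordinate ring of $\P^r$ and $A_X=R/I_X$ for that of $X$. Thus $\depth(X)=\depth A_X$ and $\Reg(X)=\reg A_X+1$. We abbreviate ``arithmetically Cohen--Macaulay'' to ACM.

\medskip
$(2.1)$ Let $\tau_i(N)=\tau_i^R(N)$ be the top degree of $\Tor_i^R(N,\kk)$. Property $N_{d,p}$ means that $\tau_i(A_X)\le i+d-1$ for $1\le i\le p$. Property $N_p$ means $N_{2,p}$ together with $j$-normality, $H^1(\mathcal I_X(j))=0$, for all $j\ge1$. Condition $K_2$ means that $I_X$ is generated by quadrics whose Koszul relations lie in the module generated by their linear syzygies. Hence $N_2\Rightarrow N_{2,2}\Rightarrow K_2$.

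\medskip
$(2.2)$ Let $D^i(N)\cong\Ext_R^{r+1-i}(N,R(-r-1))$ be the graded dual of $H^i_\m(N)$. It does not depend on the polynomial ring over which $N$ is regarded as a finite module. If $\mathfrak p$ is a prime with $\dim R/\mathfrak p=e$, then local duality gives
\[
D^i(N)_{\mathfrak p}\ne0\iff H^{i-e}_{\mathfrak pR_{\mathfrak p}}(N_{\mathfrak p})\ne0 .
\]
Put $h^i_X(j)=\dim H^i_\m(A_X)_j$. This equals $h^1(\mathcal I_X(j))$ for $i=1$ and $h^{i-1}(\O_X(j))$ for $i\ge2$.

\medskip
$(2.3)$ Let $R=S[x]$, let $N$ be an $R$-module which is finite over $S$, and put $T_i=\Tor_i^S(N,\kk)$. The mapping cone sequence \cite[\S2]{AK} reads
\[
0\to T_i/xT_i\to\Tor_i^R(N,\kk)\to(0:_{T_{i-1}}x)(-1)\to0 .
\]
Since $x$ kills the top degree of $T_i$, we have $\tau_i^S(N)\le\tau_{i+1}^R(N)-1$. If $N$ is killed by a quadric which is monic in $x$, then $x^2T_i=0$, and hence $\tau_i^S(N)\le\tau_i^R(N)+1$.

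\medskip
$(2.4)$ \emph{If $X\subset\P^r$ is a variety of dimension $n$, then $\Tor_i^R(A_X,\kk)_{i+1}=0$ for $i>r-n$.} This is part of Green's $K_{p,1}$ theorem \cite{G}, and it holds in every characteristic. Indeed, a general hyperplane section $X'=X\cap\{h=0\}$ is nondegenerate, and is integral if $n\ge2$. The surjection $A_X/hA_X\to A_{X'}$ is bijective in degrees at most $1$, so it is injective on $\Tor_i^{R/h}(-,\kk)_{i+1}$. After $n$ steps we reach a finite subscheme of $\P^{r-n}$, whose coordinate ring has projective dimension $r-n$.

\medskip
$(2.5)$ Let $\mathcal E$ be a direct sum of globally generated line bundles on $\P^l$, and assume that $l=1$ or $\operatorname{char}\kk=0$. For $c\ge0$ consider the $\Sym H^0(\mathcal E)$-module
\[
E^c=\bigoplus_{k\ge0}H^0(\P^l,\Sym^k\mathcal E\otimes\O(c)).
\]
Let $\mathcal M$ be the kernel of $H^0(\mathcal E)\otimes\O\to\mathcal E$. By \cite[Theorems 5.1.2 and 5.1.3]{W},
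\[
\Tor_i(E^c,\kk)_{i+j}=H^j\bigl(\P^l,\textstyle\bigwedge^{i+j}\mathcal M\otimes\O(c)\bigr).
\]
The bundle $\mathcal M$ is $1$-regular, so $\bigwedge^k\mathcal M$ is $k$-regular. For $l=1$ we have $\mathcal M=\O(-1)^{\deg\mathcal E}$. We obtain the following facts.
\begin{enumerate}
\item[(a)] $\tau_i(E^c)\le i$ for $i\le c$. If $l=1$, then $\reg E^c\le1$, and $E^c$ is Cohen--Macaulay for $c<\deg\mathcal E$.
\item[(b)] If $0\ne g\in H^0(\Sym^2\mathcal E\otimes\O(-c))$, then $gE^c\cong E^c(-2)$. Hence $\tau_i(E^0/gE^c)\le\max\{\tau_i(E^0),i+1\}$ for $i\le c+1$.
\item[(c)] Let $\mathcal E=U\otimes\O(d)$ and $0\le b\le d$. Then the module $J^b=\bigoplus_{k\ge1}\Sym^kU\otimes H^0(\O(kd-b))$ satisfies $\tau_i(J^b)\le i+1$ for $i\le d-b$.
\end{enumerate}
For (c), apply (a) to the exact Koszul complex
\[
\cdots\to\textstyle\bigwedge^2U\otimes E^{2d-b}(-2)\to U\otimes E^{d-b}(-1)\to J^b\to0 .
\]

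\section{The Main Theorem}

In this section $X\subset\P^r$ is a variety of dimension $n\le r-2$ satisfying $K_2$, and $q=(1:0:\cdots:0)\notin X$. We put $S=\kk[x_1,\dots,x_r]$, $R=S[x_0]$, $A=A_X$ and $B=A_{X_q}$. The starting point is the following known result (cf.\ \cite{P,AK,BP}), whose short proof we include.

\begin{proposition}\label{known}
There is a linear subspace $\Lambda\subset X_q$ of dimension $s$, with $-1\le s<n$ and coordinate ring $S_\Lambda$, and an exact sequence
\begin{equation}\label{basic}
0\to B\to A\to S_\Lambda(-1)\to0 .
\end{equation}
Thus $\Lambda=\Sing(\pi_q)$. The secant locus $\Sigma_q(X)=\pi_q^{-1}(\Lambda)$ is a quadric in $\langle q,\Lambda\rangle$. More precisely, $T:=A\otimes_SS_\Lambda$ equals $S_\Lambda[x_0]/(f)$ for a quadric $f$ monic in $x_0$, and the surjection in \eqref{basic} is $A\to T\to T/S_\Lambda$.
\end{proposition}

Here $S_\Lambda=\kk$ if $s=-1$.

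\begin{theorem}\label{main}
In this situation the following hold.

\noindent$(1)$ $\depth(X_q)=\min\{\depth(X),s+2\}$.

\noindent$(2)$ There is a nonzero homogeneous ideal $\mathfrak a\subseteq S_\Lambda$ such that, for all $j\in\mathbb Z$,
\[
h^i_{X_q}(j)-h^i_X(j)=\begin{cases}
-\dim(S_\Lambda/\mathfrak a)_{-j-s}&\text{if }i=s+1,\\
\dim\mathfrak a_{-j-s}&\text{if }i=s+2,\\
0&\text{otherwise.}\end{cases}
\]

\noindent$(3)$ We have $\mathfrak a=S_\Lambda$ if $s\le0$, or if $\Sigma_q(X)$ is integral, or if $H^s(X,\O_X(-s))=0$. Suppose that $s\ge1$ and that $\Sigma_q(X)$ is the union of two distinct hyperplanes $\Lambda_1,\Lambda_2$ of $\langle q,\Lambda\rangle$. Then $\mathfrak a$ is either $S_\Lambda$ or the ideal of the hyperplane $\pi_q(\Lambda_1\cap\Lambda_2)$ of $\Lambda$. The second case occurs only if $X$ is not $S_2$ at the generic point of $\Lambda_1\cap\Lambda_2$.

\noindent$(4)$ At every point $y\in\Lambda\setminus V(\mathfrak a)$, closed or not,
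\[
\depth\O_{X_q,y}=\min\Bigl\{\min_{\pi_q(x)=y}\depth\O_{X,x},\ \dim\O_{\Lambda,y}+1\Bigr\}.
\]

\noindent$(5)$ If $X$ satisfies $N_{2,p}$, then $X_q$ satisfies $N_{3,p}$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{known}]
Choose a basis of $(I_X)_2$ of the form
\[
f=x_0^2+\alpha x_0+\beta,\qquad g_i=\ell_ix_0+h_i\qquad(\alpha,\ell_i\in S_1,\ \beta,h_i\in S_2).
\]
Write the Koszul relation between $f$ and $g_i$ as $\sum\lambda_k\sigma_k$, with linear forms $\lambda_k$ and linear syzygies $\sigma_k$. The linear syzygy $\sum\lambda_k(q)\sigma_k$ has the same value at $(1,0,\dots,0)$ as the Koszul relation. Therefore
\[
x_0g_i\in S_1f+\textstyle\sum_jS_1g_j .
\]
It follows that $A$ is the quotient of $R/(f)=S\oplus Sx_0$ by $\sum Sg_j$. This gives \eqref{basic}, with $\Lambda$ defined by the $\ell_j$. Comparing coefficients of $x_0$ modulo $f$ in the displayed relation shows that each $h_i$ lies in the ideal generated by the $\ell_j$. This gives the description of $T$. Finally, $X_q$ is nondegenerate of positive codimension, so $\Lambda\ne X_q$ and $s<n$.
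\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{basic} we have $D^i(B)\cong D^i(A)$ for $i\ne s+1,s+2$, and there is an exact sequence
\begin{equation}\label{five}
0\to D^{s+2}(A)\to D^{s+2}(B)\to S_\Lambda(-s)\xrightarrow{\ \theta\ }D^{s+1}(A)\to D^{s+1}(B)\to0 .
\end{equation}
Define $\mathfrak a$ by $\ker\theta=\mathfrak a(-s)$. The domain $A$ has dimension $n+1>s+1$, so it has no associated prime of dimension $s+1$. By (2.2),
\begin{equation}\label{small}
\dim D^{s+1}(A)<s+1 .
\end{equation}
Hence $\mathfrak a\ne0$, and the support of $D^{s+2}(B)$ contains $\operatorname{Spec}S_\Lambda$.

$(1)$ Since $D^{s+2}(B)\neq0$, sequence \eqref{five} proves the formula unless $\depth A=s+1$ and $\theta$ is surjective. Suppose that this happens. Then $A$ has projective dimension $r-s$ over $R$. The minimal generators of
\[
D^{s+1}(A)=\Ext_R^{r-s}(A,R(-r-1))
\]
are therefore dual to the generators of the last module in the minimal free resolution of $A$. As $\theta$ is surjective, the nonzero module $D^{s+1}(A)$ is generated in degree $s$. Hence $\Tor^R_{r-s}(A,\kk)_{r-s+1}\ne0$. By (2.4) this gives $r-s\le r-n$, contrary to $s<n$.

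$(2)$ Take dimensions in degree $-j$ in \eqref{five}.

$(3)$ The map $\theta$ vanishes if $D^{s+1}(A)_s=0$. This always holds for $s\le0$, and for $s\ge1$ it means that $H^s(X,\O_X(-s))=0$.

Let $s\ge1$. By Proposition \ref{known}, $\theta$ factors as
\[
S_\Lambda(-s)\hookrightarrow D^{s+1}(T)\cong T(-s)\xrightarrow{\ \psi\ }D^{s+1}(A).
\]
For degree reasons the first map takes a generator to a generator. So $\mathfrak a=\mathfrak b\cap S_\Lambda$, where $\mathfrak b\subseteq T$ is the annihilator of $\psi$. Lemma \ref{frob} below shows that $\mathfrak b=T$ if $\Sigma_q(X)$ is integral.

If $\Sigma_q(X)=\Lambda_1\cup\Lambda_2$, the same lemma shows that $\mathfrak b$ is $T$ or the ideal of $\Lambda_1\cap\Lambda_2$. This gives the two possibilities for $\mathfrak a$. In the second case, the prime $\mathfrak p\subset R$ of $\Lambda_1\cap\Lambda_2$ lies in the support of $D^{s+1}(A)$. Then $H^1_{\mathfrak pR_{\mathfrak p}}(A_{\mathfrak p})\ne0$ by (2.2), while $\dim A_{\mathfrak p}=n+1-s\ge2$. Hence $A_{\mathfrak p}$ is not $S_2$.

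$(4)$ Let $\mathfrak p\subset S$ be the prime of $y$. Then $\theta_{\mathfrak p}=0$. Hence $D^i(B)_{\mathfrak p}\cong D^i(A)_{\mathfrak p}$ for $i\ne s+2$, and $D^{s+2}(B)_{\mathfrak p}\ne0$. Now apply (2.2) over $S$, using $\dim S/\mathfrak p=s+1-\dim\O_{\Lambda,y}$.

$(5)$ Since $f$ kills $A$, (2.3) gives $\tau_i^S(A)\le i+2$ for $i\le p$. Also $\tau^S_{i+1}(S_\Lambda(-1))\le i+2$. By \eqref{basic}, $\tau_i^S(B)\le i+2$ for $i\le p$.
\end{proof}

The irreducible case of the next lemma is an instance of the vanishing of maps of local cohomology studied by Hochster and Huneke \cite{HH} and by Ma \cite{M}. We give a direct proof which also covers reducible quadrics. It uses the Frobenius action on a hypersurface as in \cite{F}, and Frobenius-stable submodules as in \cite{S}.

\begin{lemma}\label{frob}
Let $s<n$, and let $Z\subset X$ be a reduced hypersurface of degree at most $2$ in a linear space $\P^{s+1}$, with coordinate ring $T$. Let $\mathfrak b\subseteq T$ be the annihilator of $\psi:D^{s+1}(T)\to D^{s+1}(A)$. If $Z$ is irreducible, then $\mathfrak b=T$. Otherwise $\mathfrak b$ is $T$ or the ideal of the intersection of the two components of $Z$.
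\end{lemma}

\begin{proof}
Write $T=P/(f)$ with $P=\kk[y_0,\dots,y_{s+1}]$. A reduced quadric has a smooth point, so its quadratic form splits off a hyperbolic plane. We may thus assume that
\[
f=y_0\qquad\text{or}\qquad f=y_0y_1+g(y_2,\dots,y_{s+1}).
\]
Put $\mu=y_0$ or $\mu=y_0y_1$ accordingly, and let $P'$ be the polynomial ring in the variables not dividing $\mu$. Every element of $T$ has a unique representative $a\in P$ with no monomial divisible by $\mu$. Let $a_0$ be the sum of the terms of $a$ lying in $P'$.

\smallskip
\emph{Claim. Let $A\to T$ be any surjection of standard graded algebras over any field. If $a\psi=0$ for a homogeneous $a$ with $a_0\ne0$, then $\psi=0$.}

\smallskip
Assume first that the characteristic is positive. The image $N$ of $H^{s+1}_\m(A)\to H^{s+1}_\m(T)$ is a submodule which is stable under Frobenius and is killed by $a$. Identify $H^{s+1}_\m(T)$ with the kernel of $f$ on $H^{s+2}_\m(P)$. If $N\ne0$, then $N$ contains the socle generator $[1/(y_0\cdots y_{s+1})]$. It then contains the Frobenius iterates
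\[
[f^{e-1}/(y_0\cdots y_{s+1})^e],
\]
where $e$ runs over the powers of the characteristic. Hence $af^{e-1}\in(y_0^e,\dots,y_{s+1}^e)$. But the coefficient of $\mu^{e-1}$ in $af^{e-1}$, viewed as a polynomial over $P'$, is $a_0$. This is a contradiction for $e>\deg a$. So $N=0$, that is, $\psi=0$.

In characteristic zero, lift $A\to T$ to a map of finite free resolutions. Choose a finitely generated $\mathbb Z$-subalgebra $O$ of the field over which this map, $f$ and $a$ are defined. By generic freeness, after inverting an element of $O$, the complexes remain resolutions over every residue field, the formation of $\psi$ and of its image commutes with base change, and this image is $O$-free. We may also assume that some coefficient of $a_0$ is a unit. The image then vanishes modulo a maximal ideal of $O$ by the first case. Being free, it is zero. This proves the claim.

Suppose that $Z$ is irreducible. By \eqref{small} there is a nonzero homogeneous $a\in\mathfrak b$. If $f=y_0$, then $a=a_0$ and we are done. Otherwise $g\ne0$, and we write
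\[
a=a_0+\sum_{i\ge1}(a_iy_0^i+a_i'y_1^i),\qquad a_i,a_i'\in P'.
\]
Then $(y_1^ia)_0=(-g)^ia_i$ and $(y_0^ia)_0=(-g)^ia_i'$. So the claim applies to some multiple of $a$.

Finally let $f=y_0y_1$. Multiplication by $y_1$ on $T$ factors through $T/(y_0)$, and $H^{s+1}_\m(A)\to H^{s+1}_\m(T/(y_0))$ is zero by the linear case. Hence $y_1\in\mathfrak b$, and likewise $y_0\in\mathfrak b$. If $\mathfrak b\ne(y_0,y_1)$, the claim gives $\mathfrak b=T$.
\end{proof}

The following construction shows that $\mathfrak a$ can be a proper ideal in both of the cases left by Theorem \ref{main}(3), for all $s\ge1$ and all $p$.

Let $P=\kk[y_0,\dots,y_l]$ and $\widetilde A=\bigoplus_kP_k\otimes\kk[z]_{\le kd}$. This is the coordinate ring of a scroll $\P^l\times\P^1$, and it is Cohen--Macaulay of dimension $l+2$. Fix a monic $\gamma\in\kk[z]$ of degree $b\le d$, and put
\[
J=\widetilde A\cap\gamma P[z],\qquad \Phi=Pz\oplus\cdots\oplus Pz^{b-1}.
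\]
Let $M\subset\Phi$ be a submodule with $M_0=0$, $\reg M\le1$ and $M^2\subset M+J$. Then $A(M)=P\oplus M\oplus J$ is a subring of $\widetilde A$.

The space $A(M)_1$ has no base points on the scroll and has codimension at most $(b-1)(l+1)$ in $\widetilde A_1$. By (2.5)(c) and (2.3), for $d\gg0$ we have $\tau_i(J)\le i+1$ over $\Sym A(M)_1$ for $0\le i\le p$. The same bound holds for $A(M)/J=P\oplus M$, which has regularity at most $1$. So $A(M)$ is generated in degree $1$, and it is the coordinate ring of a variety $X(M)$ with property $N_{2,p}$. Since $\widetilde A/A(M)=(\Phi/M)_{\ge1}$,
\begin{equation}\label{exco}
h^i_{X(M)}(j)=\dim H^{i-1}_\m(\Phi/M)_j\qquad(i\le l+1,\ j\ne0).
\end{equation}
In both examples, $X=X(M)$ and $X_q=X(M')$ for a submodule $M'\subset M$ of codimension one in degree $1$. In both, $\depth\Phi/M=s\ge1$, so that $X$ has property $N_p$.

\begin{ex}
Take $l=s$, $\gamma=z(z-1)$, $M=Py_0z$ and $M'=0$. Then $T=A(M)/J=P[\epsilon]/(\epsilon^2-y_0\epsilon)$, so $\Sigma_q(X)$ consists of two distinct hyperplanes of $\P^{s+1}$. By \eqref{exco}, $h^{s+1}_X(-s)=1$ and $h^{s+1}_{X_q}(-s)=0$. Thus the second alternative in Theorem \ref{main}(3) occurs.
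\end{ex}

\begin{ex}
Take $l=s+1$, $a=\binom{l+1}2$ and $\gamma=z^{2a}$. Identify $\bigoplus_{i=a}^{2a-1}Pz^i$ with $\bigwedge^{l-1}P^{l+1}$, and let $M$ be the image of the Koszul differential in this module. It has generators $e_0,\dots,e_l$ of degree $1$ and the single relation $\sum y_ie_i=0$. Let $M'$ be the free submodule generated by $e_1,\dots,e_l$. Then $T=(P/(y_0))[e_0]/(e_0^2)$, so $\Sigma_q(X)$ is a double hyperplane of $\P^{s+1}$. Again $h^{s+1}_X(-s)=1$ and $h^{s+1}_{X_q}(-s)=0$, so $\mathfrak a\ne S_\Lambda$. Here $X$ is even locally Cohen--Macaulay by \eqref{exco}, because the sheaf associated to $\Phi/M$ is locally free.
\end{ex}

\section{Centers of positive dimension}

Let $L\cong\P^{t-1}$ be disjoint from $X$, and put $Y=\pi_L(X)$ and $F=A_X/A_Y$. The support of $\widetilde F$ is $\Sing(\pi_L)$. We call a module \emph{linearly presented} if it has generators of degree $1$ and relations of degree $2$. If $X$ satisfies $N_{2,t+1}$, then $F$ is linearly presented with $t$ generators \cite[\S2]{AK}. For $t=1$ this gives \eqref{basic}. When comparing modules over different polynomial rings, we disregard linear forms which act as zero.

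We shall use two consequences of the sequence $0\to A_Y\to A_X\to F\to0$.
\begin{enumerate}
\item[(i)] If $X$ is ACM of positive dimension, then $H^1(\mathcal I_Y(j))\cong H^0_\m(F)_j$.
\item[(ii)] Suppose that $\Reg(X)<m$, $\reg F=m-1$ and $\Tor_2(F,\kk)_{m+1}\ne0$. Then $\Reg(Y)=m+1$, and $I_Y$ has a minimal generator of degree $m+1$.
\end{enumerate}
For (ii), note that $\reg A_Y\le m$. Also $\tau_2(A_X)\le m$ over the coordinate ring of $\P^{r-t}$, so $\Tor_2(F,\kk)_{m+1}$ injects into $\Tor_1(A_Y,\kk)_{m+1}$.

The next lemma combines a scroll block and a nilpotent block of the Kronecker--Weierstrass normal form. The effect of such blocks on ideals of $2\times2$ minors is studied in \cite{NTV}. Let $m\ge4$, put $\xi_0=\xi_{m+1}=0$, and set
\[
\rho_i=a\xi_i-b\xi_{i+1}\quad(0\le i\le m),\qquad
\Gamma=\kk[a,b,\eta,\xi_1,\dots,\xi_m]/(\rho_0,\dots,\rho_m).
\]
Give $a,b$ the bidegree $(1,0)$ and the other variables the bidegree $(0,1)$. Then
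\[
G(m)=\bigoplus_{k\ge1}\Gamma_{k,k-1}
\]
is a module over the polynomial ring in the variables $a\eta$, $b\eta$, $a\xi_i$, $b\xi_i$.

\begin{lemma}\label{kron}
The module $G=G(m)$ is linearly presented with two generators, and $\widetilde G$ is the structure sheaf of a line. Moreover $\dim H^0_\m(G)_j=m-j$ for $2\le j\le m$, $\reg G=m-1$, and $\Tor_2(G,\kk)_{m+1}\ne0$.
\end{lemma}

\begin{proof}
Take $\mathcal E=\O_{\P^1}(1)^{m+1}$ in (2.5). Then $G$ is the reduction of $E^1(-1)$ modulo the linear forms $\rho_i$, so it is linearly presented with generators $a,b$.

Now grade by the degree in the $\xi_i$. Iterating the identity $a\xi_i\xi_j=b\xi_{i+1}\xi_j=a\xi_{i+1}\xi_{j-1}$ shows that $a\xi_i\xi_j=b\xi_i\xi_j=0$. So $G$ vanishes in $\xi$-degrees at least $2$. In $\xi$-degree $1$, the relations identify those monomials $a^\alpha b^{k-\alpha}\xi_i\eta^{k-2}$ which have the same value of $i+\alpha$. The resulting class is nonzero exactly when $k+1\le i+\alpha\le m$. We obtain an exact sequence
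\[
0\to H\to G\to(a\eta,b\eta)\,\kk[a\eta,b\eta]\to0,
\]
where $\dim H_k=m-k$ for $2\le k\le m-1$ and $H_k=0$ otherwise. The right-hand module has depth $1$ and regularity $1$. Hence $H=H^0_\m(G)$ and $\reg G=m-1$.

All variables other than $a\eta$ and $b\eta$ act as zero on $H$, so $H_{m-1}$ embeds in $\Tor_2(H,\kk)_{m+1}$. The latter injects into $\Tor_2(G,\kk)_{m+1}$, because $\Tor_3$ of the right-hand module lies in degree $4<m+1$.
\end{proof}

\subsection{Normal varieties}
No property $N_p$ imposes any further condition on $F$. The idea of placing a prescribed module in one graded piece of a domain is borrowed from the Rees-like algebras of McCullough and Peeva \cite{MP}.

\begin{theorem}\label{universal}
Let $G$ be a linearly presented module with $t\ge1$ minimal generators, and let $p\ge1$. There are a normal ACM variety $X$ with property $N_p$ and $\Reg(X)\le3$, and a linear space $L\cong\P^{t-1}$ disjoint from $X$, such that $\pi_L:X\to Y$ is birational and $A_X/A_Y\cong G$.
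\end{theorem}

\begin{proof}
Let $G$ be a module over $P=\kk[x_0,\dots,x_l]$ with relations $\sum_ix_i\otimes u_{ik}\in P_1\otimes G_1$, $1\le k\le e$. After adjoining variables which act as zero, we may assume that $l\ge1$ and that the $u_{ik}$ span $G_1$. Choose $d\ge\max\{p,2e+2\}$.

Put $g=\sum x_iy_i$ and $C=P[y_0,\dots,y_l]/(g)$. Let $C_j$ be the part of $C$ of degree $j$ in the $y_i$. Define
\[
A=\bigoplus_{j\ge0}A^{(j)},\qquad A^{(j)}=C_j\otimes\kk[z]_{\le jd},
\]
graded by $\deg x_i=\deg y_i=1$ and $\deg z=0$. This ring is the degree zero part of the normal domain $C[z_0,z_1]$ for a suitable $\mathbb Z$-grading, so it is a normal domain. In the notation of (2.5), $A=E^0/gE^d$ for $\mathcal E=\O_{\P^1}^{l+1}\oplus\O_{\P^1}(d)^{l+1}$. By (2.5)(a) and (b), $X=\operatorname{Proj}A$ is ACM and $3$-regular and has property $N_{d+1}$.

Define a surjection $\phi:A_1\to G_1$ by $\phi(y_iz^{2k})=u_{ik}$ for $1\le k\le e$, and by $\phi=0$ on the $x_i$ and on all other $y_iz^\nu$. Let $B\subset A$ be the subalgebra generated by $\ker\phi$. It is graded by $j$ and contains $A^{(0)}=P$.

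The set $\Delta=\{0,\dots,d\}\setminus\{2,4,\dots,2e\}$ contains $0,1,d-1,d$ and omits no two consecutive integers. So its $j$-fold sum is $\{0,\dots,jd\}$ for every $j\ge2$. Since $y_iz^\nu\in B$ for $\nu\in\Delta$, it follows that $B\supset A^{(j)}$ for all $j\ge2$.

Finally, $A^{(1)}$ is the $P$-module with generators $y_iz^\nu$ and relations $gz^\nu$. Therefore
\[
A/B=(P\otimes G_1)\big/\bigl\langle\textstyle\sum_ix_i\otimes\phi(y_iz^\nu):0\le\nu\le d\bigr\rangle=G .
\]
In particular $A$ is finite over $B$, so the linear space $L$ defined by $\ker\phi$ misses $X$. The projection is birational because $B$ contains a nonzero ideal of $A$.
\end{proof}

\begin{corollary}
Let $t\ge2$, $s\ge1$, $p\ge1$ and $m\ge4$. There is a normal ACM variety $X$ with property $N_p$ and $\Reg(X)\le3$ which has a birational projection $\pi_L:X\to Y$ from a disjoint $L\cong\P^{t-1}$ such that
\[
\dim\Sing(\pi_L)=s\qquad\text{and}\qquad\Reg(Y)=m+1 .
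\]
Moreover $I_Y$ has a minimal generator of degree $m+1$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{universal} to $G(m)[w_1,\dots,w_{s-1}]\oplus\kk(-1)^{t-2}$, and use Lemma \ref{kron} and (ii).
\end{proof}

\subsection{Smooth varieties}
In this subsection $\operatorname{char}\kk=0$.

\begin{theorem}\label{smooth}
$(1)$ For every $m\ge6$ there are a smooth ACM surface $X$ with property $N_3$ and $\Reg(X)=5$, and a line $L$ disjoint from $X$, such that $\Sing(\pi_L)$ is a line and
\[
\Reg(Y)=m+1,\qquad h^1(\mathcal I_Y(j))=m-j\quad(2\le j\le m).
\]
Moreover $I_Y$ has a minimal generator of degree $m+1$.

\noindent$(2)$ For all $p,j\ge2$ there are a smooth ACM variety $X$ with property $N_p$, and a plane $L$ disjoint from $X$, such that $\pi_L$ is birational and $Y$ is not $j$-normal.
\end{theorem}

\begin{proof}
\emph{Step 1. The construction.} Let $m\ge1$, $P=\kk[\eta,\xi_1,\dots,\xi_m]$ and $C=\kk[z_0,\dots,z_l]$. Let $Q\subset\P^{m+1}$ be the smooth quadric $\zeta^2=\eta^2+\sum\xi_i^2$, and embed $W=\P^l\times Q$ by $\O(d,1)$. Then
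\[
(A_W)_k=C_{kd}\otimes(P_k\oplus\zeta P_{k-1}),
\]
and $W$ is ACM by the K\"unneth formula. We have $A_W=E^0/gE^{2d}$, where $\mathcal E=\O_{\P^l}(d)^{m+2}$ and $g$ is the equation of $Q$. By (2.5)(b), and (2.5)(c) with $b=0$, the variety $W$ has property $N_d$. If $d=1$, it has property $N_3$ by (2.5)(b), because the Segre variety $\P^l\times\P^{m+1}$ does \cite{L}.

Let $\mathfrak c\subset C$ be an ideal generated in degrees at most $d$. The linear system $V=(C_d\otimes P_1)\oplus\mathfrak c_d\zeta$ has no base points on $W$. The subalgebra it generates has degree $k$ part $(C_{kd}\otimes P_k)\oplus(\mathfrak c_{kd}\otimes\zeta P_{k-1})$. So the quotient of $A_W$ by this subalgebra is
\[
F_W=\bigoplus_{k\ge1}(C/\mathfrak c)_{kd}\otimes P_{k-1}.
\]

Given finitely many $\rho_i\in C_d\otimes P_1$, put $h_i=\rho_i+h_i'\in V$, where the $h_i'\in\mathfrak c_d\otimes(P_1\oplus\kk\zeta)$ are general. Let $X\subset W$ be the zero scheme of the $h_i$. Outside $V(\mathfrak c)\times Q$ the $h_i'$ vary in a base point free system. By generic smoothness, the differentials $dh_i$ are independent along $X$ there.

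Suppose that they are independent at the remaining points of $X$ too, and that $\dim X\ge1$. Then the $h_i$ form a regular sequence on $A_W$. So $X$ is smooth and ACM, hence integral, and it has the same graded Betti numbers as $W$. For the projection of $X$ defined by $V$ we have
\[
F=F_W\big/\textstyle\sum h_iF_W=F_W\big/\sum\rho_iF_W .
\]

\emph{Step 2. Proof of $(1)$.} Take $l=3$, $d=1$, $(z_0,z_1)=(a,b)$ and $\mathfrak c=(z_2,z_3)$, and take $\rho_0,\dots,\rho_m$ as in Lemma \ref{kron}. On $V(\mathfrak c)\times Q$ the equations $\rho_i=0$ force $\xi_1=\dots=\xi_m=0$. They therefore define two lines, given by $\zeta=\pm\eta$. At a point $(a:b)$ of one of these lines, in the chart $\eta=1$,
\[
dh_i=a\,d\xi_i-b\,d\xi_{i+1}+\alpha_i^\pm\,dz_2+\beta_i^\pm\,dz_3
\]
with general constants $\alpha_i^\pm,\beta_i^\pm$. In a relation $\sum\gamma_i\,dh_i=0$, the vector $(\gamma_i)$ must be proportional to $(a^{m-i}b^i)$. The general binary forms $\sum\alpha_i^\pm a^{m-i}b^i$ and $\sum\beta_i^\pm a^{m-i}b^i$ have no common zero, so the relation is trivial. Thus $X$ is a smooth ACM surface with property $N_3$, and $F=G(m)$.

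Since $m\ge4$, we have $H^{m+3}(W,\O_W(k))\ne0$ exactly for $k\le-m$. Hence $\Reg(X)=\Reg(W)=5$. The assertions about $Y$ now follow from Lemma \ref{kron}, (i) and (ii).

\emph{Step 3. Proof of $(2)$.} By Lemma \ref{kron} there is a linearly presented module $G$ with two generators $u_1,u_2$ such that $H^0_\m(G)_j\ne0$. Choose $m$ so that $G$ can be regarded as a $P$-module, and let $\lambda_{i1}u_1+\lambda_{i2}u_2$, $1\le i\le e$, be its relations. Take $d=p$, $l=e+m+2$, and
\[
\mathfrak c=(z_1,z_2)^2+(z_3,\dots,z_l),\qquad\rho_i=z_0^{d-1}(z_1\lambda_{i1}+z_2\lambda_{i2}).
\]
The set $V(\mathfrak c)\times Q$ is a copy of $Q$ contained in $X$. Along it, $(\partial h_i/\partial z_k)_{k\ge3}$ is a general $e\times(e+m)$ matrix of linear forms. Such a matrix drops rank in codimension $m+1>\dim Q$, so it has rank $e$ everywhere on $Q$. Thus $X$ is smooth and ACM of dimension $2m+2$, and it has property $N_p$.

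Let $P$ act on $F_W$ through $z_0^dP_1\subset V$. Then $F_W$ is free with basis $z_0^d$, $z_0^{d-1}z_1$, $z_0^{d-1}z_2$, and so $F\cong P(-1)\oplus G$ as a $P$-module. Therefore $L$ is a plane, and $\pi_L$ is birational because $\dim\Sing(\pi_L)=m<\dim X$. By (i), $H^1(\mathcal I_Y(j))\cong H^0_\m(G)_j\ne0$.
\end{proof}

\end{document}
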